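\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}[section]

\newcommand{\Ga}{\ensuremath{\Gamma}}

\begin{document}

\title{Bipartite $Q$-polynomial distance-regular graphs\\ of diameter at least five}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Ga$ be a bipartite $Q$-polynomial distance-regular graph with diameter $d\geq 5$ and valency at least $3$. We prove that $\Ga$ is a hypercube or a folded cube, or satisfies $c_i=(q^i-1)/(q-1)$ for an integer $q\geq 2$, or has $d=5$ and an intersection array in Nomura's antipodal family. This was previously known for $d\geq 9$.
\end{abstract}

\section{Introduction}

Throughout, $\Ga$ is a finite connected simple graph with vertex set $X$, distance function $\partial$ and diameter $d$. We begin with some terminology; more background can be found in \cite{BI,BCN,DKT}. For $x\in X$ write $\Ga_i(x)=\{y\in X:\partial(x,y)=i\}$. The graph $\Ga$ is {\em distance-regular} whenever $p^h_{ij}=|\Ga_i(x)\cap\Ga_j(y)|$ depends only on $i$, $j$ and $h=\partial(x,y)$. In this case we abbreviate
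\[
c_i=p^i_{1,i-1},\qquad b_i=p^i_{1,i+1},\qquad k_i=p^0_{ii},\qquad k=k_1,
\]
and call $\{b_0,\dots,b_{d-1};c_1,\dots,c_d\}$ the {\em intersection array} of $\Ga$. We always assume that $k\geq 3$.

A distance-regular graph has $d+1$ distinct eigenvalues $\theta_0=k,\theta_1,\dots,\theta_d$. Let $E_i$ be the orthogonal projection onto the eigenspace of $\theta_i$. The ordering $E_0,E_1,\dots,E_d$ is {\em $Q$-polynomial} whenever each $E_i$ is an entrywise polynomial of degree $i$ in $E_1$. The graph is {\em $Q$-polynomial} whenever it has such an ordering. This property depends only on the intersection array.

The classification of the $Q$-polynomial distance-regular graphs is a central problem of the subject (see \cite{BI} and \cite[Chapter 5]{DKT}). An imprimitive distance-regular graph is antipodal or bipartite. Dickie and Terwilliger \cite{DT} determined the intersection arrays in the antipodal case. For the bipartite case, Caughman \cite{Ca} proved that if $d\geq 12$ then $\Ga$ is the $d$-cube, or the folded $2d$-cube, or satisfies $c_i=(q^i-1)/(q-1)$ for an integer $q\geq 2$. Miklavi\v{c} \cite{Mi} extended this to $d\geq 9$.

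For smaller diameter there are partial results. The graphs that are both bipartite and antipodal are covered by the work of Nomura \cite{No} and Curtin \cite{Cu}. Miklavi\v{c} and Penji\'c \cite{MP} showed that if $d\geq 4$ and $c_2\leq 2$, then $\Ga$ is a cube or a folded cube, or else $d=5$. Vidali \cite{V} ruled out one feasible array with $d=5$. These results leave the following problem.

\begin{problem}\label{prob}
What is the least diameter from which Caughman's list of bipartite $Q$-polynomial distance-regular graphs is complete? Which intersection arrays must be added to the list when $5\leq d\leq 8$?
\end{problem}

In this note we solve Problem \ref{prob}. The list is complete for $d\geq 6$, and for $d=5$ only Nomura's family has to be added.

\begin{theorem}\label{main}
Let $\Ga$ be a bipartite distance-regular graph with diameter $d\geq 5$ and valency $k\geq 3$. Then $\Ga$ is $Q$-polynomial if and only if one of the following holds.
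\begin{enumerate}
\item[\rm(i)] $\Ga$ is the $d$-cube.
\item[\rm(ii)] $\Ga$ is the folded $2d$-cube.
\item[\rm(iii)] There is an integer $q\geq 2$ such that $c_i=(q^i-1)/(q-1)$ for $1\leq i\leq d$.
\item[\rm(iv)] $d=5$ and $\Ga$ has intersection array $\{k,k-1,k-c,c,1;\,1,c,k-c,k-1,k\}$, where $k=m(m^2+3m+1)$ and $c=m(m+1)$ for an integer $m\geq 2$.
\end{enumerate}
\end{theorem}

Together with \cite{DT}, this gives the possible intersection arrays of all imprimitive $Q$-polynomial distance-regular graphs with $d\geq 5$. Since $c_2\geq 3$ in (iii) and (iv), it also removes the exception in the theorem of Miklavi\v{c} and Penji\'c.

\begin{corollary}
A bipartite $Q$-polynomial distance-regular graph with $d\geq 4$, $k\geq 3$ and $c_2\leq 2$ is the $d$-cube or the folded $2d$-cube.
\end{corollary}

Our main tool is Terwilliger's balanced set condition \cite{T,T2}. We use it in the manner of Cioab\u{a}, Koolen and Terwilliger \cite{CKT}; see also Lewis \cite{Le}. To prove that the last two subconstituents induce a connected subgraph, the authors of \cite{CKT} take the inner product of a balanced set identity with a third vertex. They then compare the result with that for a triple of vertices lying on a geodesic. We make this comparison for three vertices at mutual distance $2$, and find that a certain rational function of the parameters must be an integer (Lemma \ref{triple}). This is the decisive step for $d=5$ and $d=6$. The other ingredient is a prime-by-prime study of the parameters (Lemma \ref{val}), which suffices for $d\geq 7$. We use Caughman's parametrization and his bounds on the parameters, but not the classification for $d\geq 9$.

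\section{Proof of the main result}

Let $\Ga$ be a bipartite distance-regular graph with $d\geq 5$, $k\geq 3$ and a $Q$-polynomial ordering $E_0,\dots,E_d$. Put $E=E_1$. For $x\in X$ let $\hat x\in\mathbb R^X$ be the characteristic vector of $\{x\}$. The {\em dual eigenvalues} $\theta^*_0,\dots,\theta^*_d$ are defined by
\[
\langle E\hat x,E\hat y\rangle=|X|^{-1}\theta^*_{\partial(x,y)}\qquad (x,y\in X).
\]
Thus $\theta^*_0$ is the rank of $E$, and $\theta^*_1/\theta^*_0=\theta_1/k$. We quote three results, each stated for a graph $\Ga$ as above.

\begin{theorem}[Terwilliger \cite{T,T2}]\label{Ter}
The dual eigenvalues are mutually distinct. For $0\leq i,j\leq d$ and vertices $x,y$ at distance $h\geq 1$,
\begin{equation}\label{balset}
\sum_{z\in\Ga_i(x)\cap\Ga_j(y)}E\hat z-\sum_{z\in\Ga_j(x)\cap\Ga_i(y)}E\hat z
=p^h_{ij}\frac{\theta^*_i-\theta^*_j}{\theta^*_0-\theta^*_h}(E\hat x-E\hat y).
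\end{equation}
\end{theorem}

\begin{theorem}[Curtin \cite{Cu}, Nomura \cite{No}; see also \cite{DT}]\label{Nom}
If $k_d=1$, then $\Ga$ satisfies {\rm(i)} or {\rm(iv)} of Theorem \ref{main}.
\end{theorem}

\begin{theorem}[Caughman {\cite[Sections 3--5]{Ca}}]\label{Cau}
Assume that $\Ga$ is neither the $d$-cube nor the folded $2d$-cube. Then there are real numbers $q,s^*,H^*$ with $|q|>1$ and $s^*q^j\neq 1$ $(2\leq j\leq 2d+1)$ such that
\[
\theta_i=H(q^{d-i}-q^i),\qquad
\theta^*_i=\theta^*_0+H^*(1-q^i)(1-s^*q^{i+1})q^{-i}
\]
for $0\leq i\leq d$, and
\[
c_i=\frac{H(q^i-1)(1-s^*q^{d+i+1})}{1-s^*q^{2i+1}},\qquad
b_i=\frac{H(q^d-q^i)(1-s^*q^{i+1})}{1-s^*q^{2i+1}}
\]
for $1\leq i\leq d-1$, where
\[
H=\frac{1-s^*q^3}{(q-1)(1-s^*q^{d+2})},\qquad
\theta^*_0=\frac{q(q^{d-2}+1)(q^d-1)(1-s^*q^2)}{(q^2-1)(1-s^*q^{2d})}.
\]
If $d\geq 6$, then $q>1$ and $-q^{-d-1}\leq s^*<q^{-2d-1}$.
\end{theorem}

In the lemmas below we assume that $k_d>1$ and that $\Ga$ is not the folded $2d$-cube. Then Theorem \ref{Cau} applies, and our goal is to show that $s^*=0$. We first put the formulas in a more symmetric form. Fix a complex square root of $q$, and for $j\in\mathbb Z$ define
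\[
[j]=\frac{q^{j/2}-q^{-j/2}}{q^{1/2}-q^{-1/2}},\qquad
e_j=q^{(7-j)/2}\,\frac{1-s^*q^j}{1-s^*q^7},\qquad \beta=q+q^{-1}.
\]
Then $e_7=1$, $|\beta|>2$, $[2]^2=\beta+2$, and
\begin{equation}\label{rec}
e_{j-1}+e_{j+1}=[2]e_j,\qquad e_{j-2}+e_{j+2}=\beta e_j,\qquad e_{j-4}+e_{j+4}=(\beta^2-2)e_j.
\end{equation}
Theorem \ref{Cau} becomes
\begin{gather}
\theta_i=\frac{[d-2i]e_3}{e_{d+2}},\qquad
c_i=\frac{[i]e_3e_{d+i+1}}{e_{d+2}e_{2i+1}},\qquad
b_i=\frac{[d-i]e_3e_{i+1}}{e_{d+2}e_{2i+1}},\label{par}\\
\theta^*_i-\theta^*_j=C[j-i]e_{i+j+1},\qquad
\theta^*_0=\frac{([d-1]-[d-3])[d]e_2}{[2]e_{2d}},\label{dual}
\end{gather}
where $C$ is a nonzero constant. Note that $\theta_{i-1}-\beta\theta_i+\theta_{i+1}=0$, and that $\theta^*_{i-1}-\beta\theta^*_i+\theta^*_{i+1}$ does not depend on $i$. We abbreviate
\[
\tau=e_3,\qquad \xi=e_5,\qquad \eta=e_9,\qquad \zeta=e_{11}.
\]
By \eqref{rec} and the definition of $e_j$,
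\begin{gather}
\beta=\xi+\eta,\qquad \tau=\beta\xi-1,\qquad \zeta=\beta\eta-1=\beta^2-\tau-2,\label{basic}\\
\tau-\xi^2=\xi\eta-1=-\frac{s^*q^5(q^2-1)^2}{(1-s^*q^7)^2},\qquad
\tau\zeta-1=-\frac{s^*q^3(q^4-1)^2}{(1-s^*q^7)^2}.\label{disc}
\end{gather}

By a {\em triple} we mean three vertices at mutual distance $2$. Our first lemma is the application of the balanced set condition.

\begin{lemma}\label{triple}
Assume that some triple has exactly $\gamma$ common neighbors. If $d=5$, then
\begin{equation}\label{int5}
\frac{\xi(\xi+1)(\tau-\gamma\xi^2)}{\eta^3(\eta+1)}
\qquad\text{and}\qquad
\frac{(\beta+2)\xi(\tau-\gamma\xi^2)}{\eta+1}+\frac{\tau\xi(\tau+\xi)}{\eta+1}
\end{equation}
are integers. If $d=6$, then
\begin{equation}\label{int6}
\frac{\xi(\xi+1)(\tau-\gamma\xi^2)}{\eta\zeta^3(\eta+\zeta)}
\end{equation}
is an integer.
\end{lemma}

\begin{proof}
Call the triple $x,y,z$. For $1\leq i\leq d-1$ define
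\[
D_i=\Ga_{i+1}(x)\cap\Ga_{i-1}(y),\qquad D'_i=\Ga_{i-1}(x)\cap\Ga_{i+1}(y).
\]
Both sets have size $p_i=b_2\cdots b_i/(c_1\cdots c_{i-1})$. Let $F_i$ and $F'_i$ be the averages of $E\hat v$ over $v\in D_i$ and $v\in D'_i$, respectively. Let $R$ be the sum of $E\hat u$ over the common neighbors $u$ of $x$ and $y$. Then
\[
F_1=E\hat y,\qquad F'_1=E\hat x,\qquad b_2F_2=\theta_1E\hat y-R,\qquad b_2F'_2=\theta_1E\hat x-R.
\]

We first show that $F_i+F'_i$ is an affine function of $\theta^*_i$. This is an explicit case of the symmetric form of the balanced set condition in \cite{T2}. For $1\leq h\leq d-1$ the vector $f_h=E_h(\hat y-\hat x)$ is nonzero, because $\theta_h\neq\pm k$. It takes a constant value $f_h(i)$ on $D_i$ and the value $-f_h(i)$ on $D'_i$, and it vanishes outside these sets. The $f_h$ are mutually orthogonal. Hence the sequences $(f_h(i))_i$ form an orthogonal basis of $\mathbb R^{d-1}$ with respect to the weights $p_i$. For $h\geq 3$ the Krein parameter $q^1_{1h}$ is zero, so $E$ annihilates the entrywise product of $f_1$ and $f_h$ (see \cite[Section 2.3]{BCN}). That is,
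\[
\sum_{i=1}^{d-1}p_if_h(i)f_1(i)(F_i+F'_i)=0\qquad(3\leq h\leq d-1).
\]
Therefore $f_1(i)(F_i+F'_i)=f_1(i)U+f_2(i)V$ for vectors $U,V$ that do not depend on $i$. We have $f_1(i)=|X|^{-1}(\theta^*_{i-1}-\theta^*_{i+1})\neq 0$. Since $E_2$ is an entrywise quadratic in $E$, the ratio $f_2(i)/f_1(i)$ is an affine function of $\theta^*_{i-1}+\theta^*_{i+1}$, and hence of $\theta^*_i$. Consequently
\[
F_i+F'_i=(1-r_i)(F_1+F'_1)+r_i(F_2+F'_2),\qquad
r_i=\frac{\theta^*_1-\theta^*_i}{\theta^*_1-\theta^*_2}=\frac{[i-1]e_{i+2}}{e_4}.
\]
By \eqref{balset}, $F_i-F'_i$ is a multiple of $E\hat x-E\hat y$. So there are scalars $\lambda_i,\lambda'_i$ such that
\begin{equation}\label{Fi}
b_2F_i=-r_iR+\lambda_iE\hat y+\lambda'_iE\hat x.
\end{equation}

Next we find $\lambda_i$. Let $u$ be a common neighbor of $x$ and $y$, and let $u'$ be one of the $b_2$ neighbors of $x$ that are not adjacent to $y$. A vertex of $D_i$ is at distance $i$ from $u$. It is at distance $i+2$ from $b_{i+1}$ of the vertices $u'$, and at distance $i$ from the others; here $b_d=0$. Take the inner product of \eqref{Fi} with $E\hat u-E\hat u'$ and average over $u'$. Since $\theta^*_{j-1}-\theta^*_{j+1}=C[2]e_{2j+1}$, we obtain
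\begin{equation}\label{lam}
b_{i+1}e_{2i+3}=-r_i\tau+\lambda_i\xi.
\end{equation}

Now let $i\in\{d-2,d-1\}$. Pick $z'\in\Ga_2(x)\cap\Ga_4(y)$, so that $x$ lies on a geodesic from $y$ to $z'$. The vertices $x,y,z'$ have no common neighbor. Since $i+3>d$, the distance from a vertex of $D_i$ to $z$ or to $z'$ is $i-1$ or $i+1$. Put $g=|D_i\cap\Ga_{i-1}(z)|$ and $g'=|D_i\cap\Ga_{i-1}(z')|$. The inner product of \eqref{Fi} with $E\hat z-E\hat z'$ gives
\[
b_2e_{2i+1}(g-g')/p_i=-r_i\gamma\xi+\lambda_i.
\]
Eliminating $\lambda_i$ by \eqref{lam}, we find that
\[
g-g'=B_i(\tau-\gamma\xi^2)+\frac{p_ib_{i+1}e_{2i+3}}{b_2e_{2i+1}\xi},
\]
where, by \eqref{par},
\[
B_i=\frac{p_ir_i}{b_2e_{2i+1}\xi}=\frac1{e_{2i+1}^2}\prod_{j=2}^{i-1}\frac{[d-j-1]\,e_{j+3}}{[j-1]\,e_{d+j+1}}.
\]
By \eqref{rec} we have $[2]e_4=\tau+\xi$, $[2]e_6=\xi+1$, $[2]e_8=\eta+1$ and $[2]e_{10}=\eta+\zeta$. So for $(d,i)=(5,4)$, $(5,3)$ and $(6,5)$, the integer $g-g'$ takes the three values in the statement.
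\end{proof}

\begin{lemma}\label{small}
Some triple has exactly $\gamma$ common neighbors, where
\[
1\leq\gamma\leq\bar\gamma:=1+\frac{(c_2-1)(c_2-2)}{k-2}.
\]
\end{lemma}

\begin{proof}
Let $x,y$ be distinct neighbors of a vertex $u$. Each of the other $k-2$ neighbors $z$ of $u$ forms a triple with $x$ and $y$. Each of the other $c_2-1$ common neighbors of $x$ and $y$ is adjacent to exactly $c_2-2$ of these vertices $z$. So on average these triples have $\bar\gamma$ common neighbors.
\end{proof}

We turn to the arithmetic of the parameters. The second half of the next proof is Terwilliger's local eigenvalue argument (see \cite[Thm 4.4.4]{BCN}), applied to a halved graph of $\Ga$.

\begin{lemma}\label{rat}
The numbers $\beta,\xi,\eta,\zeta$ are rational, and $\tau$ is an integer.
\end{lemma}

\begin{proof}
Suppose that $\theta_1$ is irrational. A field automorphism that moves $\theta_1$ yields a second $Q$-polynomial ordering. By Theorem \ref{Cau}, in any $Q$-polynomial ordering we have $\theta_{d-i}=-\theta_i$, and $|\theta_i|$ is strictly decreasing for $0\leq i\leq d/2$. So the automorphism sends $\theta_1$ to $-\theta_1$, and the dual eigenvalues of the second ordering are $(-1)^i\theta^*_i$. Hence there are scalars $\kappa,\kappa',\beta'$ such that
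\[
\theta^*_{i-1}-\beta\theta^*_i+\theta^*_{i+1}=\kappa,\qquad
\theta^*_{i-1}+\beta'\theta^*_i+\theta^*_{i+1}=(-1)^i\kappa'\qquad(1\leq i\leq d-1).
\]
Thus $(\beta+\beta')\theta^*_i=(-1)^i\kappa'-\kappa$. Since $\theta^*_1\neq\theta^*_3$ we get $\beta+\beta'=0$, and then $\kappa=0$. The sequences $\theta^*_i/\theta^*_0$ and $\theta_i/k$ now satisfy the same recurrence and have the same first two terms, so $\theta^*_d=-\theta^*_0$. Therefore $E\hat y=-E\hat x$ for all $y\in\Ga_d(x)$. Distinct vertices $y$ give distinct vectors $E\hat y$, so $k_d=1$, contrary to our assumption.

We have shown that $\theta_1$ is rational, and hence so is every $\theta^*_i$. By \eqref{dual},
\[
\beta+1=\frac{\theta^*_0-\theta^*_3}{\theta^*_1-\theta^*_2},\qquad
\xi=\frac{\theta^*_1-\theta^*_3}{\theta^*_2-\theta^*_4}.
\]
So $\beta,\xi$ are rational, and by \eqref{basic} so are $\tau,\eta,\zeta$. By their recurrence the $\theta_i$ are rational, and therefore integers. If $d=5$ then $\tau=\theta_2$ and we are done.

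Assume that $d\geq 6$. By Theorem \ref{Cau} we may take $q^{1/2}>1$, and then $e_j>0$ for $2\leq j\leq 2d+1$. From \eqref{par}, \eqref{dual} and the identity
\[
[d-1]e_5e_{2d}-([d-1]-[d-3])e_{d+2}e_{d+3}=[d-3]e_4e_{2d+1}
\]
we obtain
\[
k_2-\theta^*_0=\frac{kb_1}{c_2}-\theta^*_0=\frac{[d][d-3]e_2e_4e_{2d+1}}{[2]e_{d+2}e_{d+3}e_{2d}}>0.
\]
Fix $x\in X$. The $k_2$ vectors $E\hat y$ with $y\in\Ga_2(x)$ lie in an affine space of dimension $\theta^*_0-1$. So there is a nonzero function $f$ on $\Ga_2(x)$ with $\sum_y f(y)=0$ and $\sum_y f(y)E\hat y=0$. Let $M$ be the $0/1$ matrix of the distance-$2$ relation on $\Ga_2(x)$, and let $J$ be the all ones matrix. The Gram matrix of these vectors is a positive multiple of
\[
\theta^*_4J+(\theta^*_2-\theta^*_4)\bigl(M+(1+\tau)I\bigr).
\]
Hence $Mf=-(1+\tau)f$. So $\tau$ is a rational algebraic integer.
\end{proof}

From now on $n$ denotes the denominator of $\beta$, and $w$ the denominator of $\xi$. When a prime $\ell$ is under discussion, $\nu$ denotes the $\ell$-adic valuation, extended in any way to the algebraic numbers.

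\begin{lemma}\label{val}
The following hold.
\begin{enumerate}
\item[\rm(i)] If $\nu(n)=a>0$, then $\nu(\tau)\geq 2a$ and $\nu(e_j)=(7-j)a/2$ for all $j\geq 4$.
\item[\rm(ii)] If $\nu(w)=a>0$, then $\nu(\beta)\geq 0$, $\nu(\zeta)\geq 0$ and $\nu(\xi)=\nu(\eta)=-a$.
\item[\rm(iii)] We have $\xi=nY/w$ and $\eta=Z/(nw)$ for integers $Y,Z$ prime to $nw$. Moreover $n^2$ divides $YZ-w^2$.
\item[\rm(iv)] The numbers $n^2\zeta$ and $\tau\zeta$ are integers, and $n^{d-1}$ divides $b_{d-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Here $\nu(q)=\pm a$, so $\nu([j])=-(j-1)a/2$ for $j\geq 1$. By \eqref{rec},
\begin{equation}\label{ej}
e_j=[j-3]e_4-[j-4]e_3.
\end{equation}
Since $k=[d]e_3/e_{d+2}$ is an integer,
\[
\nu(e_{d+2})\leq\nu(e_3)-(d-1)a/2<\nu([d-2]e_3).
\]
So \eqref{ej} gives $\nu([d-1]e_4)=\nu(e_{d+2})$, and therefore $\nu(e_4)\leq\nu(e_3)-a/2$. It follows that for every $j\geq 4$, the first term on the right of \eqref{ej} has smaller valuation than the second. Hence $\nu(e_j)=\nu(e_4)-(j-4)a/2$. Since $e_7=1$ we have $\nu(e_4)=3a/2$, and (i) follows.

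(ii) By (i), no prime divisor of $n$ divides $w$. So $\nu(\beta)\geq 0$, and the rest follows from \eqref{basic} and Lemma \ref{rat}.

(iii) If $\ell$ does not divide $nw$, then $\nu(\xi)\geq0$ and $\nu(\eta)=\nu(\beta-\xi)\geq 0$. With (i) and (ii) this gives the first assertion. For the second, $YZ-w^2=w^2\tau-n^2Y^2$ by \eqref{disc}, and $n^2$ divides $\tau$ by (i).

(iv) Use (i) together with $\zeta=\beta^2-\tau-2$ and $b_{d-1}=e_3e_d/(e_{d+2}e_{2d-1})$.
\end{proof}

\begin{lemma}\label{six}
If $d\geq 6$, then $s^*=0$.
\end{lemma}

\begin{proof}
Suppose that $s^*\neq 0$. Take $q^{1/2}>1$, so that $e_j>0$ for $2\leq j\leq 2d+1$. By Lemma \ref{val}(iv), $K=\tau\zeta$ is a positive integer and $\zeta\geq n^{-2}$. By \eqref{disc} it follows that
\[
s^*<0,\qquad K\geq 2,\qquad \xi\eta>1.
\]
Write $s^*=-q^{-\sigma}$. Then $\sigma\geq d+1$ by Theorem \ref{Cau}, and $e_j$ is a positive constant times $q^{(\sigma-j)/2}+q^{(j-\sigma)/2}$. If $\sigma=d+1$ then $k_d=\prod_{i=1}^{d-1}e_{i+1}/e_{d+i+1}=1$, so in fact $\sigma>d+1$. The ratio $e_j/e_{j+2}$ is decreasing in $j$, and
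\begin{equation}\label{mono}
e_i>e_j\qquad\text{whenever } i<j \text{ and } i+j\leq 2d+2.
\end{equation}
By \eqref{rec} and \eqref{basic} we also have
\begin{equation}\label{e15}
e_{15}=(\tau+\zeta)\zeta-1=K-1+\zeta^2>K/2.
\end{equation}

\smallskip\noindent{\em Case $d\geq 10$.} Here
\[
K=\frac{(1+q^{3-\sigma})(1+q^{11-\sigma})}{(1+q^{7-\sigma})^2}<1+q^{11-\sigma}<2,
\]
which is a contradiction.

\smallskip\noindent{\em Case $d\in\{8,9\}$.} By \eqref{mono} we have $\zeta<e_7=1$, so $n\geq 2$. By \eqref{e15}, $\tau/e_{15}<2/\zeta$. If $d=8$ then
\[
b_7=\frac{\tau}{e_{15}}\cdot\frac{1+\eta}{\zeta+\eta}<\frac{2}{\zeta^2},
\]
and if $d=9$ then
\[
b_8=\frac{\tau}{e_{15}}\cdot\frac{e_9}{e_{11}}\cdot\frac{e_{15}}{e_{17}}
<\frac{\tau}{e_{15}}\cdot\frac{e_9}{e_{11}}\cdot\frac{e_7}{e_9}<\frac2{\zeta^2}.
\]
In both cases Lemma \ref{val}(iv) gives $n^7\leq b_{d-1}<2n^4$, which is impossible.

\smallskip\noindent{\em Case $d=7$.} Here $b_6=\tau/(\eta e_{13})$ and $e_{13}=\beta\zeta-\eta$. If $\nu(w)=a>0$, then $\nu(\eta)=\nu(e_{13})=-a$ by Lemma \ref{val}(ii). So $n^6w^2$ divides $b_6$, and $L=\eta^2b_6=\tau\eta/e_{13}$ is a positive integer divisible by $n^4$. Using $\beta\eta=1+\zeta$, $\beta e_{13}=\zeta+e_{15}$ and \eqref{e15}, we find that
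\[
L=\Bigl(1+\frac1\zeta\Bigr)\frac{K}{K-1+\zeta+\zeta^2}<2(1+n^2).
\]
Hence $n=1$. Then $\zeta\geq 1$, and the same formula gives $L<2$. On the other hand $\tau\eta-e_{13}=\beta(1-\eta^2)$, and $\eta<1$ by \eqref{mono}. So $L>1$, a contradiction.

\smallskip\noindent{\em Case $d=6$.} By \eqref{par},
\[
c_2=\frac{(\beta+2)\tau\eta}{\xi(1+\eta)},\qquad \frac{b_2}{c_2}=\frac{\beta\tau}{\eta}.
\]
By \eqref{mono} we have $\eta<\xi$, so $(\beta+2)\eta^2<\beta\xi\eta+\beta\xi$. This says that $c_2^2<b_2$. Hence $k>c_2^2+c_2$, and therefore $\bar\gamma<2$. By Lemma \ref{small} we may take $\gamma=1$ in \eqref{int6}. Writing $N=\xi\eta$, we find that
\[
\Omega=\frac{\xi(\xi+1)(N-1)}{\eta\zeta^3(\eta+\zeta)}
\]
is a positive integer. If $\nu(w)=a>0$, then Lemma \ref{val}(ii) gives $\nu(\Omega)=-2a-3\nu(\zeta)<0$. So $w=1$. By Lemma \ref{val}(iii), $N$ is an integer with $N\geq n^2+1$, and we have $\eta\geq 1/n$ and $\xi\leq nN$. Also $\zeta=N-1+\eta^2$.

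If $n=1$, then $\zeta\geq N\geq\xi$ and
\[
\Omega<\frac{\xi(\xi+1)}{\zeta^2(\zeta+1)}\leq 1,
\]
a contradiction. If $n\geq 2$, then $N\geq 5$ and
\[
\Omega<\frac{\xi(\xi+1)}{\eta\zeta^3}<\frac{n^3N(N+1)}{(N-1)^3}<n^3.
\]
But $n^{12}$ divides $\Omega$ by Lemma \ref{val}(i) and (iii). This contradiction completes the proof.
\end{proof}

\begin{lemma}\label{five}
If $d=5$, then $s^*=0$.
\end{lemma}

\begin{proof}
Suppose that $s^*\neq 0$, so that $\xi\eta\neq 1$. By \eqref{par},
\begin{equation}\label{arr5}
\begin{gathered}
k=(\beta^2+\beta-1)\tau,\qquad c_2=\frac{\tau(\eta+1)}{\xi},\qquad c_3=(\beta+1)\tau\eta,\\
b_2=\frac{(\beta+1)\tau^2}{\xi},\qquad b_3=\tau(\tau+\xi),\qquad b_4=\frac{\tau\xi}{\eta}.
\end{gathered}
\end{equation}
Since $|\beta|>2$ we have $\tau>0$, and then $b_4>0$ gives $\xi\eta>0$. The standard inequality $c_3\leq b_2$ reads $\xi\eta\leq\tau$, that is, $\xi^2\geq 1$. If $\xi^2=1$, then $b_2=c_3$, $b_3=c_2$ and $b_4=1$, so $k_5=1$. Hence $|\xi|>1$. As $c_2>0$, one of the following holds:
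\begin{equation}\label{signs}
\xi>1\text{ and }\eta>0,\qquad\text{or}\qquad \xi<-1\text{ and }\eta<-1.
\end{equation}

We claim that the number $\gamma$ of Lemma \ref{small} equals $1$. Substituting \eqref{basic} and \eqref{arr5} and expanding, we obtain
\begin{equation}\label{fac}
(k-2)(\tau-\bar\gamma\xi^2)=\tau(\xi-1)(\tau\eta-2\xi).
\end{equation}
First assume that $\tau\eta/\xi>2$. Then the right side of \eqref{fac} is positive, so $\gamma<\tau/\xi^2$. By \eqref{signs}, the first integer in \eqref{int5} is therefore positive. Since $\tau-\gamma\xi^2\leq\xi\eta-1$, that integer is less than
\[
\frac{\xi^2(\xi+1)}{\eta^2(\eta+1)}.
\]
This forces $|\eta|<|\xi|$, and so $\gamma<\tau/\xi^2<1+\eta/\xi<2$.

Next assume that $\tau\eta/\xi\leq 2$, so that $c_2\leq 2+\tau/\xi$. If $c_2\leq 2$ then $\bar\gamma=1$. Otherwise $\xi>1$, and we have
\[
c_2-2\leq\frac{\tau}{\xi}<\beta,\qquad \frac{k}{c_2}=\frac{\xi(\beta^2+\beta-1)}{\eta+1}>\beta.
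\]
Then $(c_2-1)(c_2-2)<(c_2-1)\beta<k-2$, so $\bar\gamma<2$. The claim is proved.

We may now take $\gamma=1$ in \eqref{int5}, so that $\tau-\gamma\xi^2=\xi\eta-1$. Let $Y,Z$ be as in Lemma \ref{val}(iii). At a prime divisor of $Y$, the number $\tau=\beta\xi-1$ is a unit, and the integrality of $c_2$ gives $\nu(\eta+1)\geq\nu(\xi)$. In particular $Y$ and $Z$ are coprime. At a prime divisor of $Z$, the numbers $\xi$, $\xi\eta-1$ and $\eta+1$ are then units, and the first integer in \eqref{int5} gives $\nu(\xi+1)\geq 3\nu(\eta)$. We conclude that
\begin{equation}\label{div}
Y\mid Z+nw,\qquad Z^3\mid nY+w.
\end{equation}
In the second case of \eqref{signs} we have $Z<-nw$ and $nY<-w$. Then \eqref{div} gives $|Y|<|Z|$ and $|Z|^3\leq|nY+w|<n|Y|<Z^2$, which is absurd. So $Y$ and $Z$ are positive, and $\beta>2$.

We next show that $w\leq 2$. Let $\nu(w)=a>0$. Since $\tau\xi=b_3-\tau^2$ is an integer, $\nu(\tau)\geq a$. So $\beta\xi=\tau+1$ is a unit, and $\nu(\beta)=a$. Consider the second integer in \eqref{int5}. Its second summand has valuation $\nu(\tau)-a\geq 0$, and its first summand has valuation $\nu(\beta+2)-2a$. Hence $\nu(\beta+2)\geq 2a>\nu(\beta)$, which forces $\nu(2)=a$. So $w\in\{1,2\}$.

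If $YZ<w^2$, then $w=2$ and $YZ\in\{1,3\}$. Lemma \ref{val}(iii) then gives $n=1$ and $\beta=(Y+Z)/2\leq 2$, a contradiction. Since $YZ\neq w^2$, the same lemma shows that
\begin{equation}\label{low}
YZ\geq n^2+w^2.
\end{equation}
Put $S=(Z+nw)/Y$, and suppose that $S>1$. As $S$ is odd when $w=2$, we have $S\geq w+1$. Then $(w+1)n^2<Z(Z+nw)$ by \eqref{low}. So $n<Z$, and therefore $Y<Z$. But now $nY+w\leq(Z-1)^2+2<Z^3$, contrary to \eqref{div}. Hence $Y=Z+nw$, and \eqref{div}, \eqref{low} become
\begin{equation}\label{last}
Z^3\mid nZ+w(n^2+1),\qquad n^2+w^2\leq Z^2+nwZ.
\end{equation}
In particular $Z$ divides $n^2+1$.

Assume that $w=2$, so that $n$ and $Z$ are odd. By \eqref{last} we have $Z\neq 1$, $n<2.42Z$ and $Z^3<2Z^2+5nZ$. So $Z\leq 14$. Since $Z$ divides $n^2+1$, the pair $(Z,n)$ is one of
\[
(5,3),\quad(5,7),\quad(13,5),\quad(13,21),\quad(13,31).
\]
The corresponding values of $nZ+2(n^2+1)$ are $35$, $135$, $117$, $1157$ and $2327$. None of them is divisible by $Z^3$.

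Assume that $w=1$. By \eqref{last} we have $n<1.62Z$ and $Z^3\leq Z^2+2nZ$, so $Z\leq 4$. Since $Z$ divides $n^2+1$, the pair $(Z,n)$ is $(1,1)$, $(2,1)$ or $(2,3)$. The pair $(2,1)$ violates \eqref{last}. The pair $(2,3)$ gives $\xi=15$, $\eta=2/3$ and $\tau=234$. In that case \eqref{dual} yields
\[
\theta^*_0=(\beta-1)(\beta^2+\beta-1)\frac{(\beta+1)\tau-\xi}{(\beta+1)\eta-1}=\frac{44\cdot 185\cdot 2341}{13},
\]
which is not an integer. The pair $(1,1)$ gives $\xi=2$, $\eta=1$ and the intersection array
\[
\{55,54,50,35,10;\,1,5,20,45,55\}.
\]
Vidali \cite{V} proved that no distance-regular graph has this array. Every case has led to a contradiction, so $s^*=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume that $\Ga$ is $Q$-polynomial and is not the folded $2d$-cube. If $k_d=1$, then (i) or (iv) holds by Theorem \ref{Nom}. If $k_d>1$, then $s^*=0$ by Lemmas \ref{six} and \ref{five}. Theorem \ref{Cau} now gives $c_i=(q^i-1)/(q-1)$ for $1\leq i\leq d$. Here $q=c_2-1$ is a nonnegative integer with $|q|>1$, so (iii) holds.

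The converse is known. For (i) and (ii) see \cite[Section 9.2]{BCN}. A graph as in (iii) has classical parameters $(d,q,0,1)$, and is $Q$-polynomial by \cite[Cor 8.4.2]{BCN}. For (iv) see \cite{Cu,DT}.
\end{proof}

The bounds on the diameter are best possible. The bipartite double of the Higman--Sims graph has the array in (iv) with $m=2$, so Caughman's list is not complete for $d=5$. For $d=4$ there are further examples. The Hadamard graphs are bipartite, antipodal and $Q$-polynomial. The graph on the $100$ cocliques of size $15$ in the Hoffman--Singleton graph (see \cite[Section 13.1]{BCN}) has intersection array $\{15,14,10,3;1,5,12,15\}$. It is $Q$-polynomial for the eigenvalue ordering $15,5,0,-5,-15$, and it is neither antipodal nor on Caughman's list.

We have not been able to determine the intersection arrays for $d=4$, and that case remains open. Like the theorems of Caughman and Miklavi\v{c}, Theorem \ref{main} describes the graphs in (iii) only by their intersection numbers, and the same is true of (iv). It would be interesting to know whether $q$ must be a prime power in (iii), and whether (iv) can occur with $m\geq 3$.

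\end{document}
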